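\documentclass[english]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{result}{Result}

\newcommand{\LO}{\mathcal{LO}}
\newcommand{\st}{{*}}
\newcommand{\cor}[2]{\langle A_{#1}B_{#2}\rangle}

\begin{document}

\title[Local Orthogonality beyond Two Copies]{Local Orthogonality beyond Two Copies: An Exact Tsirelson Bound and a Stronger Limit on CHSH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum correlations are weaker than relativity requires, and several physical principles have been put forward to explain why. One of these, local orthogonality (LO), asks that the probabilities of pairwise exclusive events add up to at most one. Applied to two copies of a box, it limits the CHSH parameter to $2.883$, to be compared with the quantum value $2.828$. To our knowledge this limit has not been improved since 2013. In this paper LO inequalities for any number of copies are built from partitions of a Boolean cube into subcubes. With them we show that LO, applied to identical copies and with no further assumption, implies an exact Tsirelson bound,
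$3\cor00+4\cor01+4\cor10-3\cor11\leq 10$,
for an expression whose local and non-signaling bounds are $8$ and $14$. The boundary of the LO set is shown to meet that of the quantum set along a whole curve of non-local boxes. For the CHSH parameter, four copies give $S<2.85$, which removes more than $60\%$ of the remaining gap. A negative probability argument proves that inequalities of this type cannot remove all of it.
\end{abstract}

\maketitle

\section{Introduction}

The rules of quantum mechanics fix, with complete precision, how strongly two distant systems can be correlated. They do not say why the limit lies where it does. Popescu and Rohrlich \cite{PR} showed that the impossibility of signaling is not the reason, and since then a number of simple physical requirements have been tried in its place. The best known are non-trivial communication complexity \cite{Brassard}, information causality (IC) \cite{IC}, macroscopic locality (ML) \cite{ML}, and local orthogonality (LO) \cite{Fritz}.

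Oas and de Barros \cite{survey} reviewed these principles, cast several of them in the language of negative probability, and tabulated how close each comes to quantum theory. Much has since been learned about IC. A generalized form of it recovers the quantum correlators of the simplest scenario \cite{GM}. It is violated by almost quantum correlations \cite{DB}, and it nevertheless fails to single out the quantum set \cite{PW}.

Less progress has been made on LO. This principle is of particular interest because it is formulated for any number of parties and refers to no protocol or measure of information. Its strength comes from applying it to many copies of a box at once, and that is also what makes it hard to use. Two copies bound the CHSH parameter by $2.883$ \cite{Fritz}. This is the value reported in \cite{survey}, and we are not aware of a better one. Nor are we aware of any Bell inequality whose quantum bound, lying strictly between the local and non-signaling bounds, has been derived from LO on identical copies alone. The known derivations of such bounds assume extra measurements or an auxiliary quantum system.

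Here we obtain both a better value and an exact bound. First, LO implies the quantum bound of a weighted CHSH expression (Result \ref{res:tsirelson}), and it is tight along a curve of non-local quantum boxes (Result \ref{res:curve}). Second, it bounds the CHSH parameter by $2.85$ with four copies, and by $2.8494$ with arbitrarily many (Result \ref{res:chsh}). Whether LO reaches $2\sqrt2$ remains open, and we prove that our family of inequalities does not (Result \ref{res:limit}). Every step can be checked by hand.

We start with the systems under study and a review of LO. The subcube inequalities are then introduced, followed by the tiling that makes them useful. This tiling is applied first to single boxes, which gives the exact bound, and then to pairs of isotropic boxes. A summary closes the paper.

\section{Bipartite systems}

Alice and Bob choose inputs $x,y\in\{0,1\}$ and obtain outputs $a,b\in\{0,1\}$. A {\em box} is a table of probabilities $P(ab|xy)$. All boxes in this paper are non-signaling, so the marginal of either party is independent of the input of the other. We write $A_x=(-1)^a$ and $B_y=(-1)^b$ for the outcomes at inputs $x$ and $y$. The local, quantum and non-signaling sets are $\mathcal{L}\subset\mathcal{Q}\subset\mathcal{NS}$.

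Two combinations of correlations will be used throughout,
\begin{equation}
c=\tfrac12\big(\cor00-\cor11\big),\qquad d=\tfrac12\big(\cor01+\cor10\big).
\end{equation}
The CHSH parameter \cite{CHSH} is $S=2c+2d$. Its maximum is $2$ on $\mathcal{L}$, $2\sqrt2$ on $\mathcal{Q}$ \cite{Tsirelson}, and $4$ on $\mathcal{NS}$. We also consider the weighted parameter
\begin{equation}
S_{3,4}=3\cor00+4\cor01+4\cor10-3\cor11=6c+8d. \label{S34}
\end{equation}
A deterministic local box makes at least one of the four terms negative, so the local bound is $14-6=8$. Quantum boxes obey Uffink's inequality $c^2+d^2\leq1$ \cite{Uffink}, and hence $S_{3,4}\leq10$. The non-signaling maximum, $14$, is attained by the PR box, for which $PR(ab|xy)=\frac12$ whenever $a\oplus b=xy$.

Mixing the PR box with the uniform box $I$ gives the {\em isotropic boxes} $P_\gamma=\gamma PR+(1-\gamma)I$, with $S=4\gamma$ and
\begin{equation}
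P_\gamma(ab|xy)=\begin{cases}\alpha=\frac14(1+\gamma)&\mbox{if }a\oplus b=xy,\\[2pt] \beta=\frac14(1-\gamma)&\mbox{otherwise.}\end{cases}
\end{equation}
It is convenient to use the ratio $r=\alpha/\beta$, so that $\gamma=(r-1)/(r+1)$. Tsirelson's bound corresponds to $r=3+2\sqrt2\approx5.828$.

\section{Local Orthogonality (LO)}

Let $n$ independent copies of a box $P$ be shared among $2n$ parties. An {\em event} assigns an input and an output to every party, and its probability is a product of $n$ entries of $P$. Two events are {\em orthogonal} if some party has the same input in both but different outputs. The principle of Fritz et al.\ \cite{Fritz} is the following.
\begin{quote}
\em The probabilities of pairwise orthogonal events add up to at most one.
\end{quote}
The boxes whose $n$ copies obey this requirement form the set $\LO^n$, and $\LO^\infty$ is the intersection of all these sets. For two parties $\LO^1=\mathcal{NS}$. Quantum theory assigns orthogonal projectors to orthogonal events, so $\mathcal{Q}\subset\LO^\infty$ \cite{Fritz,Sainz}.

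\subsection{Status of LO}

The best known constraint on isotropic boxes comes from ten events on two copies \cite{Fritz,survey}. It reads $5\alpha^2+2\alpha\beta+3\beta^2\leq1$. Since $4(\alpha+\beta)^2=1$, this is the same as
\begin{equation}
r^2\leq6r+1, \label{twocopy}
\end{equation}
which gives $\gamma\leq(\sqrt{10}-1)/3\approx0.7208$. Sainz et al.\ \cite{Sainz} suggested that $\LO^\infty$ might recover Tsirelson's bound, and restated the question as a packing problem. Membership in $\LO^\infty$ amounts to a bound on the Shannon capacity of a weighted graph \cite{AFLS}, which accounts for the difficulty. Recent work on extremal boxes also concentrates on two copies \cite{extremal}. Almost quantum boxes belong to $\LO^\infty$ \cite{AQ}, so the principle cannot recover all of the boundary $\partial\mathcal{Q}$. The question is how much of it can be recovered.

Exact quantum bounds have been obtained from exclusivity in other settings. Two copies suffice for the pentagon contextuality inequality \cite{Cabello13}, but that is not a Bell scenario. Tsirelson's bound follows if additional sharp measurements, acting jointly on different copies, are assumed to exist \cite{Cabello14}. It also follows if the quantum correlations of a complementary experiment are assumed to be available \cite{Yan,ATC}. Neither assumption is made here.

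\subsection{Symmetrization}\label{sec:sym}

The set $\LO^n$ need not be convex, but it is closed under averaging a box with its own relabelings. To see this, let $\bar P$ be a mixture of boxes $P_i$, each obtained from $P\in\LO^n$ by locally renaming inputs and outputs. Then $\bar P^{\otimes n}$ is a mixture of products $P_{i_1}\otimes\cdots\otimes P_{i_n}$, and each product is a local relabeling of $P^{\otimes n}$. Relabeling preserves orthogonality and LO inequalities are linear, so $\bar P\in\LO^n$.

We apply this to the usual depolarization procedure \cite{MAG}, in two steps. The relabeling
\begin{equation}
(A_0,A_1,B_0,B_1)\mapsto(A_1,-A_0,-B_1,B_0)
\end{equation}
exchanges $\cor00$ with $-\cor11$, and $\cor01$ with $\cor10$. Its square flips every output. Averaging over its four powers produces a box with the same $c$ and $d$, and with
\begin{equation}
\begin{gathered}
\langle A_x\rangle=\langle B_y\rangle=0,\\
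\cor00=-\cor11=c,\qquad\cor01=\cor10=d.
\end{gathered}\label{symbox}
\end{equation}
The relabeling $(A_0,A_1,B_0,B_1)\mapsto(A_1,A_0,B_0,-B_1)$ then exchanges $c$ and $d$. One more average gives the isotropic box with the same value of $S$.

\section{Subcube Inequalities}

Large sets of orthogonal events are hard to find directly. We start instead from a set whose total probability is exactly one, insert one more event, and discard the events that are not orthogonal to it.

Fix $n$ copies. A word $s\in\{0,1,\st\}^{2n}$ has one symbol for each party. It stands for the {\em subcube} of all strings in $\{0,1\}^{2n}$ that agree with $s$ away from the stars. It also defines an event $e(s)$:
\begin{itemize}
\item a party with symbol $0$ or $1$ has input $1$, and outputs that symbol;
\item a party with a star has input $0$, and outputs $0$.
\end{itemize}
The {\em weight} $\omega(s)$ is the probability of $e(s)$. It is a product of one factor for each box, and the factors are
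\begin{equation}
\begin{aligned}
\omega(ab)&=P(ab|11),&\qquad\omega(a\st)&=P(a0|10),\\
\omega(\st b)&=P(0b|01),&\omega(\st\st)&=P(00|00).
\end{aligned}\label{weights}
\end{equation}

A {\em tiling} of a set $Z\subset\{0,1\}^{2n}$ is a partition of $Z$ into subcubes. Let $w(Z)$ be the least total weight of a tiling of $Z$. Tilings of disjoint sets can be joined, and tilings on different copies can be multiplied, so
\begin{equation}
w(Z\sqcup Z')\leq w(Z)+w(Z'),\qquad w(Z\times Z')\leq w(Z)\,w(Z'). \label{rules}
\end{equation}
The whole cube is itself a subcube, of weight $P(00|00)^n$. According to LO, no tiling of it is lighter.

\begin{result}\label{res:subcube}
If $P\in\LO^n$, then every tiling $\mathcal{C}$ of $\{0,1\}^{2n}$ satisfies
\begin{equation}
P(00|00)^n\leq\sum_{s\in\mathcal{C}}\omega(s). \label{subcube}
\end{equation}
\end{result}

\begin{proof}
For $s\in\mathcal{C}$, let $E(s)$ be the set of events obtained from $e(s)$ by giving the starred parties arbitrary outputs. Different events in one $E(s)$ have the same inputs, and so are orthogonal. If $s\neq s'$, the two subcubes are disjoint, so at some position one word has a $0$ and the other a $1$. Every event of $E(s)$ is then orthogonal to every event of $E(s')$.

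By no-signaling, the total probability of $E(s)$ does not depend on the inputs of the starred parties. It therefore equals the probability that the output string lies in the subcube $s$ when all inputs are $1$. As $\mathcal{C}$ is a partition, the union of the sets $E(s)$ has total probability one.

Now remove $e(s)$ from each $E(s)$. In every event that remains, some party has input $0$ and output $1$. All of them are thus orthogonal to the event in which every input and output is $0$, and we add that event to the set. LO gives $1-\sum_s\omega(s)+P(00|00)^n\leq1$.
\end{proof}

Tilings of this kind are studied in query complexity under the name of subcube partitions, where they are known to be more economical than decision trees \cite{KRS}. The relation between orthogonal events, product bases and packings is developed in \cite{Augusiak,Sainz}.

\subsection{Negative probability representation}

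A non-signaling box is always the marginal of a joint quasi-probability distribution (jqpd) over the four outputs $a_0,a_1,b_0,b_1$ \cite{AB,AS}. An event on $n$ copies is then a set of elementary events. Consider an elementary event in which all the outputs for input $0$ vanish. Its outputs for input $1$ form a string, which lies in exactly one $s\in\mathcal{C}$, and so the elementary event belongs to $e(s)$. The disjoint sets $e(s)$ thus cover the event on the left of (\ref{subcube}).

For a proper distribution, (\ref{subcube}) only says that a set weighs no more than a cover of it. A jqpd need not be monotonic in this way. Result \ref{res:subcube} identifies a large class of covers for which LO restores monotonicity.

\section{The Pinwheel Tiling}

Group the copies into {\em blocks} of $m$, and divide the cube of one block into four disjoint sets,
\[
\{0,1\}^{2m}=L\sqcup X\sqcup U\sqcup Y,\qquad T=X\cup U\cup Y.
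\]
We have in mind that $X$ and $Y$ are heavy, while $X\cup U$ and $Y\cup U$ are light. Within one block, $U$ can be attached to $X$ or to $Y$, but not to both. With two blocks, each of the four heavy corners of $T\times T$ can be given a piece of $U$:
\begin{equation}
\begin{array}{c|ccc}
 &X&U&Y\\\hline
X&1&1&2\\
U&4&5&2\\
Y&4&3&3
\end{array}\label{pinwheel}
\end{equation}
Rows refer to the first block and columns to the second. The five parts are $X\times(X\cup U)$, $(X\cup U)\times Y$, $Y\times(Y\cup U)$, $(Y\cup U)\times X$ and $U\times U$. By (\ref{rules}), $w(T\times T)\leq R^2$, where
\begin{equation}
R=\sqrt{w(U)^2+\big[w(X)+w(Y)\big]\big[w(X\cup U)+w(Y\cup U)\big]}. \label{defR}
\end{equation}

The pattern (\ref{pinwheel}) is a familiar one. It is the arrangement of the domino states of Bennett et al.\ \cite{Bennett}. A similar twisted pairing underlies Shannon's code for the pentagon \cite{Shannon} and Gao's product of independent sets (see \cite{BPZ}). Here it is applied only to those blocks that fall outside $L$, wherever they happen to be.

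\begin{result}\label{res:pinwheel}
Put $z=P(00|00)^m$. If $P\in\LO^{2m}$, then
\begin{equation}
z^2\leq w(L)\big[z+w(Y)+w(X\cup U)\big]+R^2. \label{finite}
\end{equation}
If $P\in\LO^\infty$, then
\begin{equation}
z\leq w(L)+R. \label{infinite}
\end{equation}
\end{result}

\begin{proof}
The cube of two blocks is the disjoint union of $L\times\{0,1\}^{2m}$, $T\times L$ and $T\times T$. We have $w(\{0,1\}^{2m})\leq z$ and $w(T)\leq w(Y)+w(X\cup U)$. Result \ref{res:subcube} and (\ref{rules}) then give (\ref{finite}).

For (\ref{infinite}), fix any $R'>R$ and let $K=\max\{1,w(T)/R'\}$. Take $k$ blocks. For $J\subset\{1,\dots,k\}$, let $Z_J$ be the set of strings that lie in $T$ on the blocks in $J$ and in $L$ on the others. These sets partition the cube. To tile $Z_J$, arrange the blocks of $J$ in pairs and use (\ref{pinwheel}) on each pair. At most one block of $J$ is left over, so
\[
w(Z_J)\leq K\,(R')^{|J|}\,w(L)^{k-|J|}.
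\]
Summing over $J$ and using Result \ref{res:subcube} gives $z^k\leq K\,(w(L)+R')^k$. Now take $k$th roots, let $k\to\infty$, and let $R'\to R$.
\end{proof}

Both right-hand sides are increasing in the values of $w$. We may therefore substitute the weights of any tilings, optimal or not.

\section{An Exact Tsirelson Bound}

The simplest choice is $m=1$, with $L=\{00\}$, $X=\{10\}$, $U=\{11\}$ and $Y=\{01\}$. Then $X\cup U$ and $Y\cup U$ are the subcubes $1\st$ and $\st1$. Inserting (\ref{weights}) into (\ref{infinite}), we find that every box in $\LO^\infty$ satisfies
\begin{multline}
P(00|00)-P(00|11)\\
\leq\sqrt{P(11|11)^2+\big[P(10|11)+P(01|11)\big]\big[P(10|10)+P(01|01)\big]}. \label{main}
\end{multline}
Although this constraint is not linear, it has a linear consequence that is exactly a quantum bound.

\begin{result}\label{res:tsirelson}
The maximum of $S_{3,4}$ over $\LO^\infty$ is $10$, the same as its maximum over $\mathcal{Q}$.
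\end{result}

\begin{proof}
By Section \ref{sec:sym} we may assume that the box has the form (\ref{symbox}). Then
\begin{gather*}
P(00|00)=P(10|11)=P(01|11)=\tfrac14(1+c),\\
P(00|11)=P(11|11)=\tfrac14(1-c),\qquad P(10|10)=P(01|01)=\tfrac14(1-d),
\end{gather*}
and (\ref{main}) becomes $2c\leq\sqrt{(1-c)^2+4(1+c)(1-d)}$. If $c\leq0$, then $S_{3,4}\leq8$ and there is nothing to prove. If $c>0$, we square both sides and obtain
\[
(3c-1)(1+c)=4c^2-(1-c)^2\leq4(1+c)(1-d).
\]
Dividing by $1+c$ leaves $3c+4d\leq5$, that is, $S_{3,4}\leq10$.

For the converse, take the state $(|00\rangle+2|01\rangle+2|10\rangle-|11\rangle)/\sqrt{10}$, with $A_0=B_0=\sigma_x$ and $A_1=B_1=\sigma_z$. It has $\cor00=-\cor11=\frac35$ and $\cor01=\cor10=\frac45$, so $S_{3,4}=10$. This box lies in $\mathcal{Q}\subset\LO^\infty$.
\end{proof}

Relabelings can exchange $c$ and $d$ and reverse their signs. LO thus imposes
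\begin{equation}
3|c|+4|d|\leq5,\qquad4|c|+3|d|\leq5,
\end{equation}
which are eight tangents to Uffink's circle. On isotropic boxes they give $\gamma\leq\frac57\approx0.7143$, already below the two-copy value.

\subsection{Meeting $\partial\mathcal{Q}$}

The point of contact just found is not isolated. For $0<\theta<\pi/2$, consider the unnormalized state
\begin{equation}
|\psi_\theta\rangle=\cos^2\theta\,|00\rangle+\tan\theta\,\big(|01\rangle+|10\rangle\big)-\sin^2\theta\,|11\rangle.
\end{equation}
On input $1$, each party measures in the computational basis. On input $0$, each performs the projective measurement whose output $0$ corresponds to $|v\rangle=\cos\theta|0\rangle+\sin\theta|1\rangle$. Call the resulting quantum box $Q_\theta$. The box used above is $Q_{\pi/4}$.

\begin{result}\label{res:curve}
Each $Q_\theta$ is non-local and saturates (\ref{main}). For every $0<\epsilon\leq1$, the box $(1-\epsilon)Q_\theta+\epsilon PR$ lies outside $\LO^\infty$. Hence $Q_\theta$ is on the boundary of both $\mathcal{Q}$ and $\LO^\infty$.
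\end{result}

\begin{proof}
Let $t=\sin^2\theta$ and $N=\langle\psi_\theta|\psi_\theta\rangle$. The amplitudes that involve $v$ are
\begin{gather*}
\langle vv|\psi_\theta\rangle=\cos^4\theta+2\sin^2\theta-\sin^4\theta=1,\\
\langle1v|\psi_\theta\rangle=\langle v1|\psi_\theta\rangle=\sin\theta\cos^2\theta.
\end{gather*}
Since (\ref{main}) is homogeneous, we may test it on the unnormalized table $P=NQ_\theta+2\lambda PR$, with $\lambda\geq0$. The relevant entries are
\begin{gather*}
P(00|00)=1+\lambda,\qquad P(00|11)=(1-t)^2,\qquad P(11|11)=t^2,\\
P(10|11)=P(01|11)=\frac{t}{1-t}+\lambda,\qquad P(10|10)=P(01|01)=t(1-t)^2.
\end{gather*}
The left side of (\ref{main}) is $t(2-t)+\lambda$, and the quantity under the root is $t^2(2-t)^2+4\lambda t(1-t)^2$. The square of the former exceeds the latter by
\[
\lambda^2+2\lambda t^2(3-2t).
\]
This vanishes at $\lambda=0$ and is positive for $\lambda>0$, which covers all $0<\epsilon<1$. For the PR box itself, (\ref{main}) would read $\frac12\leq0$.

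Finally, local boxes obey the Clauser--Horne inequality \cite{CH}
\[
P(00|00)\leq P(00|11)+P(10|10)+P(01|01),
\]
and $Q_\theta$ violates it by $t^2(3-2t)/N>0$.
\end{proof}

\section{Isotropic Boxes}

Along the isotropic line it pays to use blocks of two copies. The factors (\ref{weights}) are now
\begin{equation}
\omega=\alpha\ \mbox{ for }\ 01,\ 10,\ 0\st,\ \st0,\ \st\st;\qquad
\omega=\beta\ \mbox{ for }\ 00,\ 11,\ 1\st,\ \st1. \label{isoweights}
\end{equation}
We divide the sixteen strings of a block as follows, with rows for the first box and columns for the second:
\begin{equation}
\begin{array}{c|cccc}
 &00&01&11&10\\\hline
00&Y&Y&U&X\\
01&Y&Y&Y&Y\\
11&U&X&L&Y\\
10&X&X&X&X
\end{array}\label{block}
\end{equation}
The tilings below can be read off from (\ref{block}), and their weights from (\ref{isoweights}):
\begin{equation}
\begin{array}{l|l|l}
\mbox{set}&\mbox{subcubes}&\mbox{weight}\\\hline
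L&(11,11)&\beta^2\\
U&(00,11),\ (11,00)&2\beta^2\\
X&(00,10),\ (10,1\st),\ (10,00),\ (1\st,01)&4\alpha\beta\\
Y&(00,0\st),\ (01,\st1),\ (01,00),\ (\st1,10)&4\alpha\beta\\
X\cup U&(\st0,1\st),\ (1\st,0\st)&2\alpha\beta\\
Y\cup U&(0\st,\st1),\ (\st1,\st0),\ (00,00)&2\alpha\beta+\beta^2
\end{array}\label{tilings}
\end{equation}
As a check, the sets $L$, $Y$ and $X\cup U$ together tile one block, with weight $6\alpha\beta+\beta^2$. Result \ref{res:subcube} then returns the known bound (\ref{twocopy}). The pinwheel does better.

\begin{result}\label{res:chsh}
Every box in $\LO^4$ has $S<2.85$, and every box in $\LO^\infty$ has $S<2.8494$. More precisely, $S\leq4(r_*-1)/(r_*+1)$, where $r_*$ is the positive root of
\begin{align}
r^4&=33r^2+14r+4&&\mbox{for }\LO^4, \label{quartic4}\\
r^4&=34r^2+8r+3&&\mbox{for }\LO^\infty. \label{quarticinf}
\end{align}
\end{result}

\begin{proof}
By Section \ref{sec:sym} it is enough to treat isotropic boxes. We may assume $\gamma\geq0$, and $\gamma=1$ is excluded by (\ref{finite}), whose right side then vanishes. So $\beta>0$ and $r\geq1$. From (\ref{defR}) and (\ref{tilings}),
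\[
R^2\leq4\beta^4+8\alpha\beta\,(4\alpha\beta+\beta^2)=\beta^4\,(32r^2+8r+4).
\]
With $z=\alpha^2$, inequality (\ref{finite}) gives
\[
r^4\leq(r^2+6r)+(32r^2+8r+4)=33r^2+14r+4.
\]
Inequality (\ref{infinite}) gives $(r^2-1)^2\leq32r^2+8r+4$, that is, $r^4\leq34r^2+8r+3$.

By Descartes' rule of signs each quartic has a single positive root, and the corresponding inequality fails above it. At $r=5.956$ the left side of (\ref{quartic4}) is above $1258.4$ and the right side is below $1258.1$. At $r=5.9525$ the left side of (\ref{quarticinf}) is above $1255.4$ and the right side is below $1255.4$. These two values of $r$ give $S<2.85$ and $S<2.8494$ respectively.
\end{proof}

The roots are $r_*\approx5.9551$ and $r_*\approx5.9522$, corresponding to $\gamma\approx0.7124$ and $\gamma\approx0.7123$. The four-copy tiling has $33+14+4=51$ subcubes. Written out in the usual form, it is an LO inequality with $256-51+1=206$ terms.

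\subsection{Negative probability analysis of the subcube inequalities}

One might hope that better tilings would bring the threshold down to $1/\sqrt2\approx0.7071$. They cannot, and the obstruction is a quasi-probability distribution on two bits.

\begin{result}\label{res:limit}
For $0\leq\gamma\leq97/137\approx0.7080$, the box $P_\gamma$ satisfies (\ref{subcube}) for every $n$ and every tiling. The same holds for the inequalities obtained from (\ref{subcube}) by relabeling each copy independently.
\end{result}

\begin{proof}
The range of $\gamma$ corresponds to $1\leq r\leq5.85$, so $1/r>0.1709$. Define a quasi-probability distribution $q$ and a proper distribution $h$ on $\{0,1\}^2$ by the first three columns below. The other columns are their sums over subcubes.
\[
\begin{array}{c|ccc|ccc}
s&00&01,\ 10&11&0\st,\ \st0&1\st,\ \st1&\st\st\\\hline
q(s)&0.2179&0.4611&-0.1401&0.6790&0.3210&1\\
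h(s)&0.2467&0.3132&0.1269&0.5599&0.4401&1\\
|q|^3/h^2\ \leq&0.1700&0.9995&0.1708&0.9986&0.1708&1\\
\omega(s)/\alpha&1/r&1&1/r&1&1/r&1
\end{array}
\]
Comparing the last two rows, every subcube of one box satisfies
\begin{equation}
|q(s)|\leq\big(\omega(s)/\omega(\st\st)\big)^{1/3}\,h(s)^{2/3}. \label{holder}
\end{equation}
Extend $q$ and $h$ to $n$ copies as products. Both sides of (\ref{holder}) are multiplicative, and both $q$ and $h$ sum to one over any tiling $\mathcal{C}$ of the cube. H\"older's inequality gives
\[
1=\sum_{s\in\mathcal{C}}q(s)\leq\sum_{s\in\mathcal{C}}\Big(\frac{\omega(s)}{\alpha^n}\Big)^{1/3}h(s)^{2/3}\leq\Big(\sum_{s\in\mathcal{C}}\frac{\omega(s)}{\alpha^n}\Big)^{1/3},
\]
which is (\ref{subcube}).

A relabeled copy has probability $\alpha$ when $a\oplus b=xy\oplus ix\oplus jy\oplus k$, for some bits $i,j,k$. Changing $i$ or $j$ only flips a coordinate of the cube, and we flip the same coordinate in $q$ and $h$. If $k=1$, then $\omega(\st\st)=\beta$ is the smallest of the factors, and (\ref{holder}) holds on that copy with $q=h$. The argument is then unchanged, with $\alpha^n$ replaced by the product of the factors $\omega(\st\st)$.
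\end{proof}

This is a statement about subcube inequalities only. It does not show that any supra-quantal isotropic box belongs to $\LO^\infty$.

\section{Final Remarks and Conclusions}

Local orthogonality is stronger than its two-copy inequalities suggest. With nothing added to it, the principle reproduces a Tsirelson bound that lies strictly between the local and non-signaling values. It also reaches $\partial\mathcal{Q}$ along a curve of non-local boxes. Table \ref{tab:summary} collects the bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lcccl}
Set&$S$&$\gamma$&$S_{3,4}$&Source\\\hline
$\mathcal{NS}$&$4$&$1$&$14$&\cite{PR}\\
$\LO^2$&$2.8830$&$0.7208$&&\cite{Fritz}\\
$\LO^4$&$2.8498$&$0.7124$&&Result \ref{res:chsh}\\
$\LO^\infty$&$2.8493$&$0.7123$&$10$ (exact)&Results \ref{res:tsirelson}, \ref{res:chsh}\\
$\mathcal{Q}$&$2.8284$&$0.7071$&$10$&\cite{Tsirelson,Uffink}\\
$\mathcal{L}$&$2$&$0.5$&$8$&\\
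\end{tabular}
\vskip 0.1in
\caption{Upper bounds on the CHSH parameter, on the isotropic parameter $\gamma$, and on the weighted parameter (\ref{S34}). Decimals are rounded to four places.}
\label{tab:summary}
\end{table}

The question raised in \cite{Sainz}, whether $\LO^\infty$ implies $S\leq2\sqrt2$, is not settled here. By Results \ref{res:chsh} and \ref{res:limit}, the best CHSH bound obtainable from subcube inequalities lies between $2.832$ and $2.8494$. A proof of Tsirelson's CHSH bound from LO would therefore need orthogonal sets of another kind, for instance ones in which several events are inserted at once. It would also be interesting to know which other tangents to Uffink's circle follow from the principle.

\end{document}
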